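\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\fS{\mathfrak S}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cT{\mathcal T}
\def\one{\mathbf 1}
\def\uo{\underline 1}
\def\uz{\underline 0}
\begin{document}

\begin{center}
{\large\bf Planar flows and Pl\"ucker type relations of any degree\\
over a given semiring}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} \small
Danilov, Karzanov and Koshevoy used matchings to describe the quadratic
relations that flow-generated functions satisfy over all commutative semirings
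at once. We fix the semiring and allow any degree $d$. We give a matching
criterion for every semiring when $d=2$, and for every $d$ when the subsemiring
generated by the unit is cancellative. This range is exact: in all other cases,
validity is not determined by that subsemiring. We also show that, in high
degree, even an inequality between two products does not pass from the tropical
semiring to the positive reals. Namely, some ratio of products of principal
minors is bounded on totally positive matrices, but not by~1. This disproves the
``bounded by~1'' and ``subtraction-free'' conjectures on such ratios.
\end{quote}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and abbreviate $X\cup\{a,b\}$ to $Xab$.
Throughout, $\fS$ is a commutative semiring with operations $\oplus,\odot$, an
absorbing zero $\uz$ and a unit $\uo\ne\uz$.

A \emph{planar network} is an acyclic digraph $G=(V,E)$ drawn in a disk, with
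sources and sinks placed on the boundary in the cyclic order
$s_n,\ldots,s_1,t_1,\ldots,t_n$. The basic example is the \emph{half-grid}
$\Gamma_n$. Its vertices are the integer points $(i,j)$ with $1\le j\le i\le n$,
its edges are unit steps to the left and upward, and $s_i=(i,1)$, $t_i=(i,i)$.
For $I\subseteq[n]$, an \emph{$I$-flow} is a set of $|I|$ vertex-disjoint
directed paths from $\{s_i: i\in I\}$ to $\{t_1,\ldots,t_{|I|}\}$. A weighting
$w:V\to\fS$ generates the function
\[
 f(I)=\bigoplus\nolimits_{\phi}\ \bigodot\nolimits_{v\in\phi}w(v),
\]
where $\phi$ runs over the $I$-flows. Over a ring, the values $f(I)$ are the flag
minors of a matrix~\cite{Li}. Over the tropical semiring
$(\R\cup\{-\infty\},\max,+)$, they are the maximum weights of flows.

Fix $d\ge2$ and integers $p_1\ge\ldots\ge p_d\ge1$ with sum $m$. By a
\emph{partition} we mean an ordered partition $A=(A_1,\ldots,A_d)$ of $[m]$ with
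$|A_k|=p_k$. For disjoint $X,Y\subseteq[n]$ with $|Y|=m$, let
$\gamma=\gamma_Y:[m]\to Y$ be the increasing bijection, and put
\[
 f_A=f(X\cup\gamma(A_1))\odot\cdots\odot f(X\cup\gamma(A_d)).
\]
Two multicollections $\cA,\cB$ of partitions define a \emph{Pl\"ucker type
relation of degree~$d$}:
\begin{equation}\label{eq:rel}
 \bigoplus\nolimits_{A\in\cA}f_A=\bigoplus\nolimits_{B\in\cB}f_B.
\end{equation}
We call it \emph{$\fS$-stable} if it holds for all $n,G,X,Y$ and all
$w:V\to\fS$.

Danilov, Karzanov and Koshevoy~\cite[Theorem~3.1]{DKK1} proved that, for $d=2$,
relation~\eqref{eq:rel} is stable over \emph{all} semirings if and only if each
nested matching is feasible for equally many members of $\cA$ and of $\cB$. They
later treated non-flag flows~\cite{DKK2} and quadratic inequalities for totally
nonnegative matrices~\cite{DKK3}; for the latter see also Skandera~\cite{Sk} and
Rhoades and Skandera~\cite{RS}. In higher degrees and over the complex numbers,
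the role of matchings is taken by webs~\cite{La,FLL}. These results do not cover
the relations special to one semiring, such as the tropical one.

Our first goal is to find out exactly how far a criterion of this kind extends.
Counting matchings involves $\fS$ only through its \emph{prime subsemiring}
$\fS_0=\{k\cdot\uo: k\ge0\}$. There are two possibilities.
\begin{itemize}
\item $\fS_0$ is \emph{cancellative}: it is $\Z/r\Z$ with $r\ge2$, or it is
$\Z_{\ge0}$, in which case we put $r=0$. This includes all rings and $\R_{\ge0}$.
\item $\fS_0$ is not cancellative: $k\cdot\uo\ne\uz$ for all $k>0$, but
$t\cdot\uo=(t+r)\cdot\uo$ for some $t,r\ge1$. This includes all idempotent
semirings.
\end{itemize}
Theorem~\ref{tm:main} gives a matching criterion for $\fS$-stability if $d=2$ or
$\fS_0$ is cancellative. It also shows that in every remaining case no criterion
involving only $\fS_0$ exists. The positive half is obtained by combining the
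constructions of~\cite{DKK1} with the classical straightening law. The negative
half needs a new, explicit cubic example.

One may still hope that something survives in all degrees when just two products
are compared. In degree~2, if one product never exceeds another tropically, then
their real difference is subtraction-free in the weights (Remark~1). Following
the work of Fallat, Gekhtman and Johnson~\cite{FGJ} on principal minors, it was
conjectured that this persists in any degree, in the following form~\cite{BF}.
Recall that a matrix is \emph{totally positive} (TP) if all its minors are
positive.
\begin{itemize}
\item[(C1)] A ratio $P/Q$ of products of minors that is bounded on TP matrices is
bounded by~1.
\item[(C2)] For such a ratio, $Q-P$ has nonnegative coefficients as a polynomial
in the network weights parametrizing TP matrices.
\end{itemize}
Soskin and Gekhtman~\cite{SG} showed that the bounded ratios form a polyhedral
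cone, and disproved a related factorization conjecture. Gekhtman, Greenberg and
Soskin~\cite{GGS} list (C1) and (C2) as open. They prove the analogue of (C1) for
full rank cluster algebras of finite type, and confirm (C1) for the Grassmannian
$\mathrm{Gr}(4,8)$. Our second result, Theorem~\ref{tm:ratio}, is that (C1), and
hence (C2), is false, even for principal minors.

Section~\ref{sec:flow} collects the facts on flows that we need.
Section~\ref{sec:main} states the main theorem and proves that the criterion is
sufficient, and Section~\ref{sec:nec} proves that it is necessary.
Section~\ref{sec:cubic} constructs the cubic example and completes the proof.
Section~\ref{sec:ratio} deals with bounded ratios.

\section{Flows and heights}\label{sec:flow}

Let $d=2$. A \emph{nested matching} is a set of $p_2$ disjoint pairs (arcs) in
$[m]$ such that no two arcs cross and no unmatched element lies between the ends
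of an arc. It is \emph{feasible} for $A$ if every arc meets both $A_1$ and $A_2$.
We use two results of~\cite{DKK1}.

\begin{numitem}\label{eq:Q}
For fixed $G,X,Y$, there are polynomials $Q_M$ in the vertex weights, with
nonnegative integer coefficients and indexed by the nested matchings, such that
for every $A$, the product $f_A$ is the sum of $Q_M(w)$ over the matchings $M$
feasible for~$A$.
\end{numitem}

\begin{numitem}\label{eq:test}
For each nested matching $M$, there is a network with $n=m$ for which, with
$X=\emptyset$ and all weights $\uo$, one has $f_A=\uo$ if $M$ is feasible for
$A$, and $f_A=\uz$ otherwise.
\end{numitem}

\noindent The first follows from Lemmas~2.2 and~2.3 and formula~(3.2) there: $Q_M$
collects the double flows that induce $M$. The second is given by properties
(P1) and (P2) in Section~5 there. (The networks in~\cite{DKK1} are connected. This
is no restriction, since one can add vertices lying on no source-to-sink path.)

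For a matrix $x$, let $\Delta_I(x)$ be the minor with columns $I$ and rows
$1,\ldots,|I|$. Over a ring, Lindstr\"om's theorem~\cite{Li} says that
$f(I)=\Delta_I(x)$ for the \emph{path matrix} $x$, whose entry $x_{ji}$ is the
total weight of the paths from $s_i$ to $t_j$. Conversely,

\begin{numitem}\label{eq:int}
every square integer matrix is the path matrix of a planar network with integer
weights.
\end{numitem}

\noindent Indeed, by the Smith normal form such a matrix is a product of diagonal
matrices and of elementary matrices with one off-diagonal entry, next to the
diagonal. Each factor is a path matrix, and concatenating networks multiplies
their path matrices.

We also need the standard encoding of flows by height functions
(cf.~\cite{Th}). Suppose that every vertex and edge of $G$ lies on a directed
source-to-sink path. Enlarge the disk, and connect its boundary to each source by
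an entering edge and to each sink by a leaving edge. Call these edges
\emph{terminal}. The disk is now cut into \emph{regions}. Let $e^-$ and $e^+$ be
the regions to the left and to the right of an edge $e$. Gluing the outer ends of
the terminal edges, separately for the sources and for the sinks, gives a planar
acyclic digraph with one source and one sink. In such a digraph, as is well
known, the edges entering a vertex $v$ are consecutive around $v$. So they are
separated from the leaving edges by a left region $v^-$ and a right region $v^+$.

For a function $h$ on the regions, put $\partial h(e)=h(e^+)-h(e^-)$ and
$\partial h(v)=h(v^+)-h(v^-)$. Then $\partial h(v)$ is the sum of $\partial h$
over the edges entering $v$, and also over those leaving $v$. A real function
$h$ is an \emph{$I$-height} if it vanishes on the leftmost region and
\begin{itemize}
\item $\partial h(e)\ge0$ for all edges, and $\partial h(v)\le1$ for all vertices;
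\item $\partial h=1$ on the terminal edges of $s_i$ ($i\in I$) and $t_j$
($j\le|I|$), and $\partial h=0$ on the other terminal edges.
\end{itemize}
The integer $I$-heights correspond to the $I$-flows: $h(R)$ counts the paths that
have $R$ on their right, and $\partial h$ is the indicator of the flow. If $h$ is
any $I$-height, so is $\lfloor h+\theta\rfloor$ for $0\le\theta<1$. Averaging
over $\theta$ shows that

\begin{numitem}\label{eq:round}
every $I$-height is a convex combination of integer $I$-heights.
\end{numitem}

\section{Balanced collections and the main theorem}\label{sec:main}

We first extend nested matchings to any degree. Encode a partition $A$ by the
word whose $i$th letter is $k$ if $i\in A_k$. Call $A$ \emph{standard} if, for
each $k<d$, every prefix of the word has at least as many letters $k$ as $k+1$.
Equivalently, $A_1,\ldots,A_d$ are the columns of a standard Young tableau.

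Given a standard partition, scan its word from left to right, and link each
letter $k+1$ to the nearest preceding letter $k$ not yet linked to a letter
$k+1$. The links split $[m]$ into $p_1$ \emph{blocks}, exactly $p_k$ of which
have size at least $k$. We call this set $M$ of blocks a \emph{nested matching}
(compare Pylyavskyy's non-crossing tableaux~\cite{Py}). The standard partition is
recovered from $M$, since its $k$th part consists of the $k$th elements of the
blocks. We denote it by $A^M$.

Say that $M$ is \emph{feasible} for a partition $A$ if each block of size $\ell$
has one element in each of $A_1,\ldots,A_\ell$. In this case, belonging to the
same block defines bijections $A^M_k\to A_k$ between ordered sets. Let
$\varepsilon(A,M)=\pm1$ be the product of their signs. If $M$ is not feasible for
$A$, put $\varepsilon(A,M)=0$.

For $d=2$ we recover the notions of Section~\ref{sec:flow}, and the sign is never
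negative. Indeed, exchanging the letters at the ends of an arc $i<j$ multiplies
it by $(-1)^{j-i-1}$. This equals 1, because the elements between $i$ and $j$ are
matched among themselves.

\medskip\noindent\textbf{Definition.}
Let $a_M^\pm$ and $b_M^\pm$ be the numbers of members of $\cA$ and of $\cB$,
respectively, with $\varepsilon(\cdot,M)=\pm1$. The pair $\cA,\cB$ is
\emph{$\fS$-balanced} if, for every nested matching~$M$,
\[
 (a_M^++b_M^-)\cdot\uo=(b_M^++a_M^-)\cdot\uo\quad\text{in }\fS.
\]

\begin{theorem}\label{tm:main}
Let $d\ge2$, and let $\fS$ be a commutative semiring.

{\rm(a)} Suppose that $d=2$ or that $\fS_0$ is cancellative. Then
relation~\eqref{eq:rel} is $\fS$-stable if and only if the pair $\cA,\cB$ is
$\fS$-balanced.

{\rm(b)} Suppose that $d\ge3$ and that $\fS_0$ is not cancellative. Then some
relation~\eqref{eq:rel} of degree $d$ is stable over $\fS_0$, but not over the
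polynomial semiring $\fS_0[x_1,x_2,\ldots]$, which has the same prime
subsemiring.
\end{theorem}

For $d=2$, a $\Z_{\ge0}$-balanced pair is $\fS$-balanced for every $\fS$. Thus (a)
contains the main theorem of~\cite{DKK1}.

\medskip\noindent\textbf{Remark 1.}
Let $d=2$ and let $\fS$ be idempotent, for example tropical. Then (a) says that
\eqref{eq:rel} is $\fS$-stable exactly when $\cA$ and $\cB$ have the same
\emph{set} of feasible matchings. In particular, the tropical inequality
$f_A\le f_B$, that is, $f_A\oplus f_B=f_B$, is stable exactly when every matching
feasible for $A$ is feasible for $B$. By~\eqref{eq:Q}, the real difference
$f_B-f_A$ is then subtraction-free, in agreement with~\cite{Sk,RS}.

\medskip\noindent\textbf{Remark 2.}
For $d=2$, the proof of (a) uses only \eqref{eq:Q} and \eqref{eq:test}. Their
analogues for non-flag flows are proved in~\cite[Secs.~2, 3, 5]{DKK2}, so the same
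argument refines the main theorem of that paper to each individual semiring.
\medskip

Put $\Delta_A=\Delta_{A_1}\cdots\Delta_{A_d}$. Number the blocks of a nested
matching $M$ in order of non-increasing size. Let $x^M$ be the $m\times m$ matrix
whose $i$th column is the unit vector $e_\rho$, where $\rho$ is the number of the
block containing $i$. The minor $\Delta_{A_k}(x^M)$ is nonzero exactly when $A_k$
has one element in each of the first $p_k$ blocks. Hence
\begin{equation}\label{eq:xM}
 \Delta_A(x^M)=\pm\,\varepsilon(A,M),
\end{equation}
with a sign depending only on $M$.

\begin{prop}\label{pr:suff}
Under the hypothesis of {\rm(a)}, an $\fS$-balanced pair gives an $\fS$-stable
relation.
\end{prop}

\begin{proof}
If $d=2$, then by~\eqref{eq:Q} the two sides of~\eqref{eq:rel} are
$\bigoplus_M(a_M^+\cdot\uo)\odot Q_M(w)$ and
$\bigoplus_M(b_M^+\cdot\uo)\odot Q_M(w)$. These are equal.

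Now let $\fS_0$ be cancellative, and consider the integer polynomial
\[
 P=\sum\nolimits_{A\in\cA}\Delta_A-\sum\nolimits_{B\in\cB}\Delta_B
\]
in the entries of a generic matrix. By~\eqref{eq:xM}, balancedness means that
$P(x^M)\equiv0\pmod r$ for all $M$. By the straightening law
(see~\cite[Chs.~8, 9]{Fu}), $P=\sum_M c_M\Delta_{A^M}$ with integers $c_M$.

If $M$ is feasible for $A\ne A^M$, then the word of $A$ is lexicographically
greater than that of $A^M$. To see this, let the first difference occur at the
$k$th element of a block. In both words, the earlier elements of this block carry
the letters $1,\ldots,k-1$, so the letter of $A$ at this place exceeds $k$. Thus
the matrix $(\varepsilon(A^{M'},M))_{M,M'}$ is unitriangular, and all $c_M$ are
divisible by $r$. So are the coefficients of $P$.

Next take any $X,Y$. Let $P_{X,Y}$ be obtained from $P$ by replacing each factor
$\Delta_I$ by $\Delta_{X\cup\gamma(I)}$. For a generic $n\times n$ matrix $x$, and
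for $a\in[p_1]$, $j\in[m]$, let $y_{aj}$ be the minor of $x$ with rows
$1,\ldots,|X|,|X|+a$ and columns $X\cup\{\gamma(j)\}$. Sylvester's identity gives
$\Delta_I(y)=\Delta_X(x)^{|I|-1}\Delta_{X\cup\gamma(I)}(x)$, whence
\[
 P(y)=\Delta_X(x)^{m-d}\,P_{X,Y}(x).
\]
The polynomial $\Delta_X$ is primitive, so by Gauss's lemma the coefficients of
$P_{X,Y}$ are divisible by $r$. Substitute for $x$ the path matrix of $G$ with
indeterminate weights. By Lindstr\"om's theorem, the two sides of~\eqref{eq:rel}
are polynomials in the weights whose coefficients are congruent modulo $r$. They
therefore take equal values in $\fS$.
\end{proof}

\section{Necessity of the criterion}\label{sec:nec}

\begin{prop}\label{pr:nec}
Under the hypothesis of {\rm(a)}, if \eqref{eq:rel} is $\fS$-stable, then the pair
$\cA,\cB$ is $\fS$-balanced.
\end{prop}

\begin{proof}
Fix $M$, and take $n=m$ and $X=\emptyset$. If $d=2$, then on the
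network~\eqref{eq:test} the relation reads $a_M^+\cdot\uo=b_M^+\cdot\uo$.

Let $\fS_0$ be cancellative. By~\eqref{eq:int}, there is a network with integer
weights $w^0$ and path matrix $x^M$. On this network, let $D(w)\in\Z[w]$ be the
difference of the two sides of~\eqref{eq:rel}. Stability gives
$D(w)\equiv0\pmod r$ for all nonnegative integer $w$. The same then holds for all
integer $w$: by periodicity if $r>0$, and because $D=0$ if $r=0$. Finally,
$D(w^0)=\pm(a_M^+-a_M^--b_M^++b_M^-)$ by~\eqref{eq:xM}.
\end{proof}

This proves part (a) of Theorem~\ref{tm:main}.

\section{A cubic example}\label{sec:cubic}

Put $N=8$, $d=3$ and $p_1=p_2=p_3=N$. Let $A$ and $B$ be the partitions of $[24]$
with the words
\[
 A:\ 1^N\,2^N\,3^N,\qquad\qquad B:\ (32)^{N/2}\,(13)^{N/2}\,(21)^{N/2}.
\]
An \emph{$A$-triple} is a triple of flows for the sets $X\cup\gamma(A_k)$,
$k=1,2,3$, and similarly for $B$. The \emph{load} of a triple is the vector in
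$\Z^V$ that counts its flows through each vertex. The loads are the exponent
vectors of the monomials in $f_A$ and $f_B$.

\begin{prop}\label{pr:cubic}
{\rm(i)} For all $G,X,Y$, the load of each $A$-triple is a convex combination of
loads of $B$-triples.

{\rm(ii)} In $\Gamma_{24}$ there is a unique $A$-triple, and no $B$-triple has
the same load.
\end{prop}

Both assertions come from an extension problem on a triangle, which has a
fractional solution but no integer one. Let $\one=(1,1,1)$, and read indices
modulo~3. For $z\in\Z^3$, put
\[
 u_1=z_1-z_2,\qquad u_2=z_2-z_3,\qquad u_3=z_3-z_1+N,
\]
and let $K=\{z\in\Z^3: u_1,u_2,u_3\ge0\}$. Modulo $\one$, this is the set of
lattice points of a triangle tiled by $N^2$ unit triangles. A \emph{step}
$z\to z+e_j$ raises $u_j$ by one and lowers $u_{j-1}$ by one. \emph{Side $j$} is
given by $u_{j+1}=0$ and is traversed by $N$ steps $e_j$. So the word of $A$
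describes a walk around the boundary, starting at $0$.

Define $\Psi:K\to\R^3$ by
\[
 \Psi(z)=\tfrac12(z_2+z_3,\;z_3+z_1,\;z_1+z_2)+\delta(z),
\]
where $\delta(z)=\frac12(e_{j+2}-e_{j+1})$ if $z$ lies on side $j$ and $u_j$ is
odd, and $\delta(z)=0$ otherwise. The map $\Psi$ preserves the sum of
coordinates, $\Psi(0)=0$, and $\Psi(z+\one)=\Psi(z)+\one$. Along side $j$ its
increments are alternately $e_{j+2}$ and $e_{j+1}$. Hence $\Psi$ carries the walk
of $A$ to the walk of $B$.

Consider a step $z\to z+e_j$ in $K$ that does not run along a side. If
$\delta(z)\ne0$, then $z$ lies on side $j+2$. If $\delta(z+e_j)\ne0$, then
$z+e_j$ lies on side $j+1$. Writing $\alpha,\beta\in\{0,1\}$ for the indicators of
these two events, we get
\begin{equation}\label{eq:step}
 \Psi(z+e_j)-\Psi(z)=\tfrac12(e_{j+1}+e_{j+2})+\tfrac\alpha2(e_j-e_{j+1})
 +\tfrac\beta2(e_j-e_{j+2}).
\end{equation}
So the increment along every step is a nonnegative vector with sum~1. If
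$z\le z'\le z+\one$, then $z'-z$ is $0$, $\one$, $e_j$ or $\one-e_j$, and in the
last case $z'\to z+\one$ is a step. Therefore
\begin{equation}\label{eq:mono}
 z,z'\in K,\quad 0\le z'-z\le\one\quad\Longrightarrow\quad
 0\le\Psi(z')-\Psi(z)\le\one.
\end{equation}

\begin{lemma}\label{lm:area}
There is no map $\Theta:K\to\Z^3$ that satisfies $\Theta(z+\one)=\Theta(z)+\one$,
agrees with $\Psi$ on the sides, and has increment $e_1$, $e_2$ or $e_3$ along
each step.
\end{lemma}

\begin{proof}
We use an area invariant, as in tiling problems~\cite{Th}. Suppose $\Theta$
exists, and work modulo $\one$. Call a step $e_j$ \emph{special} if its increment
is $e_j$. The number of special steps on the line $u_{j+1}=s$ is the change of
$\Theta_j$, hence of $\Psi_j$, between the ends of the line. By~\eqref{eq:step},
this change is 1 for odd $s$ and 0 for even $s$. So there are $3N/2$ special steps
in all, and they border at most $3N$ unit triangles.

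The three steps around a unit triangle are $e_1,e_2,e_3$ in some order. Their
increments sum to $\one$, so they form a permutation of $e_1,e_2,e_3$. The affine
extension of $\Theta$ to this triangle has determinant equal to the sign of the
permutation. If none of the steps is special, the permutation is a 3-cycle and
the sign is $+1$. Thus, in units of one small triangle, the image of the boundary
encloses a signed area of at least $N^2-6N=16$.

On the other hand, the linear part of $\Psi$ acts on $\R^3/\R\one$ as
multiplication by $-\frac12$. It sends the boundary to a triangle of signed area
$N^2/4$. The walk of $B$ is obtained from this triangle by replacing each of its
$3N/2$ unit segments $-e_j$ by the two steps $e_{j+2},e_{j+1}$. Each replacement
adds the negatively oriented unit loop $e_{j+2},e_{j+1},e_j$. So the signed area
is $N^2/4-3N/2=4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cubic}]
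(i) Replace $G$ by the union of the three flows, and let $h=(h_1,h_2,h_3)$ be
their heights. Then
\begin{equation}\label{eq:constr}
 h(e^-)\le h(e^+),\qquad h(v^+)\le h(v^-)+\one
\end{equation}
for all edges and vertices, and the load at $v$ is the sum of the coordinates of
$\partial h(v)$. On the boundary regions along the sinks, $h$ is a multiple of
$\one$. Along the sources, $h$ follows the walk of $A$, with an extra increment
$\one$ for each element of $X$. So all boundary values lie in $K$.

We first move all the values into $K$. The inequalities defining $K$ have the form
$z_k\ge z_l-c$ with $c\in\{0,N\}$. If one of them fails somewhere, apply to all
values of $h$ the map
\[
 (z_k,z_l)\mapsto\bigl(\max\{z_k,z_l-c\},\ \min\{z_l,z_k+c\}\bigr),
\]
which leaves the third coordinate alone. It is monotone, commutes with adding
$\one$, preserves the sum of coordinates, and fixes $K$. So it preserves
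\eqref{eq:constr}, the load and the boundary values. Each point that moves is
reflected in the plane $z_k=z_l-c$, and gets strictly closer to the interior
point $z^0=(2,1,0)$ of $K$. Hence the integer $\sum_R\|h(R)-z^0\|^2$ decreases,
and after finitely many such operations all values lie in $K$.

By~\eqref{eq:mono}, $h'=\Psi\circ h$ satisfies~\eqref{eq:constr}. Its boundary
values are those of a $B$-triple, so $h'_k$ is an $(X\cup\gamma(B_k))$-height.
Since $\Psi$ preserves sums, $h'$ has the same load as $h$. Now
apply~\eqref{eq:round} to each $h'_k$.

(ii) Here $X=\emptyset$. For $0\le j\le i\le3N$, let $R(i,j)$ be the region
containing the point $(i+\frac12,j+\frac12)$. The vertex $v=(i,j)$ has
$v^-=R(i-1,j-1)$ and $v^+=R(i,j)$. An interval has a unique flow in the
half-grid~\cite[Sec.~6]{DKK1}: its $\ell$th path goes up to row $\ell$ and then
left to $t_\ell$. So the $A$-triple is unique, and its heights are
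\[
 h_k(R(i,j))=\min\bigl\{N,\ \max\{j,\ i-(k-1)N\}\bigr\}.
\]
In particular, $h(R(N+a,b))=(N,a,b)$ for $0\le b\le a\le N$. These points
represent $K$ modulo $\one$.

Suppose that a $B$-triple, with heights $h'$, has the same load. The coordinate
sums of $h$ and $h'$ agree on the regions $R(i,0)$ and have equal increments
across each vertex. So they agree everywhere. Consequently, across each edge or
vertex, the 0/1 vectors $\partial h$ and $\partial h'$ have equally many ones.
Define
\[
 \Theta\bigl((N,a,b)+t\one\bigr)=h'(R(N+a,b))+t\one .
\]
A step $e_2$ or $e_3$ in $K$ corresponds to crossing an edge, where $\partial h$
has a single one. A step $e_1$ corresponds to adding $\one$ and crossing
backwards a vertex, where $\partial h=e_2+e_3$. In each case, the increment of
$\Theta$ is one of $e_1,e_2,e_3$.

We have $h'=\Psi\circ h$ on the regions $R(i,0)$, which include those representing
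side~2. This equality propagates across every edge or vertex where $\partial h$ is
$0$ or $\one$. The region $R(N+b,b)$ of side~1 is joined by such crossings to
$R(N,b)$, horizontally, and then to $R(N-b,0)$, diagonally. The region $R(2N,b)$
of side~3 is joined to $R(2N+b,b)$, horizontally, and then to $R(2N+b,0)$,
vertically. Thus $\Theta=\Psi$ on all sides, contrary to Lemma~\ref{lm:area}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}(b)]
If $d>3$, append the singleton parts $\{25\},\ldots,\{d+21\}$ to both $A$ and $B$.
Choose $t,r\ge1$ with $t\cdot\uo=(t+r)\cdot\uo$, and consider the relation
\begin{equation}\label{eq:cubic}
 r\cdot f_A\ \oplus\ t\cdot f_B=t\cdot f_B .
\end{equation}

Take weights in $\fS_0$, where sums and products of nonzero elements are nonzero.
If $f_A=\uz$, then \eqref{eq:cubic} is trivial. Otherwise, some $A$-triple uses
only vertices of nonzero weight, and by Proposition~\ref{pr:cubic}(i) so does some
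$B$-triple. The singleton factors are nonzero too. Hence $f_B=b\cdot\uo$ with
$b\ge1$. Since $tb\ge t$, adding a multiple of $r\cdot\uo$ does not change
$t\cdot f_B$. So \eqref{eq:cubic} is $\fS_0$-stable.

Now give the vertices of $\Gamma_{d+21}$ distinct indeterminate weights. Flows
for subsets of $[24]$ stay inside $\Gamma_{24}$, and each singleton has a unique
flow. By Proposition~\ref{pr:cubic}(ii), $f_A$ is a monomial that does not occur
in $f_B$. Its coefficient is $r\cdot\uo\ne\uz$ on the left of~\eqref{eq:cubic},
and $\uz$ on the right.
\end{proof}

\noindent\textbf{Remark 3.}
By Proposition~\ref{pr:cubic}(i), the cubic inequality $f_A\le f_B$ is stable over
the tropical semiring. For the same reason, $f_A/f_B$ is bounded over the positive
real weightings of any fixed network. Yet on the half-grid, $f_B-f_A$ has a
negative coefficient. By Remark~1, three is the least degree in which a stable
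tropical inequality $f_A\le f_B$ can fail to be subtraction-free.

\section{Bounded ratios}\label{sec:ratio}

The cubic ratio above is still at most 1 on the half-grid, since its numerator is
a weighted geometric mean of monomials of its denominator. We now show that this
weaker property can fail as well. Write $Z[I]$ for the principal minor of a matrix
$Z$ on the set $I$.

\begin{theorem}\label{tm:ratio}
For every sufficiently large $n$, there are integers $c_I$, $I\subseteq[n]$, such
that the ratio $\prod_I Z[I]^{c_I}$ is bounded on the TP $n\times n$ matrices $Z$,
but exceeds $1$ for some of them.
\end{theorem}

We pass to tropical functions by a duality that is standard for bounded ratios
(see~\cite{SG,BK}). There is a planar network with $n^2$ variable weights whose
path matrices, for positive weights, are exactly the TP $n\times n$
matrices~\cite[Theorem~5]{FZ}. For $\omega\in\R^{n^2}$, let $Z_\omega$ be the
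matrix with weights $e^\omega$. Let $F_\omega(I)$ be the largest $\omega$-weight
of a system of disjoint paths joining the sources indexed by $I$ to the sinks
indexed by $I$. By Lindstr\"om's theorem,
\begin{equation}\label{eq:trop}
 0\le\log Z_\omega[I]-F_\omega(I)\le C_n ,
\end{equation}
where $C_n$ depends only on $n$. The map $\omega\mapsto F_\omega$ is piecewise
linear, so its image $\cT_n$ is a finite union of rational polyhedral cones of
dimension at most $n^2$. In particular, $\cT_n$ is closed. By~\eqref{eq:trop}, it
consists exactly of the limits, as $t\to\infty$, of functions
$I\mapsto t^{-1}\log Z^{(t)}[I]$ with all $Z^{(t)}$ TP.

\begin{lemma}\label{lm:T}
Let $F\in\cT_n$ and $X\subseteq[n]$.

{\rm(i)} For $Y\subseteq[n]-X$, the function $I\mapsto F(X\cup\gamma_Y(I))-F(X)$
belongs to $\cT_{|Y|}$.

{\rm(ii)} For $a<b<a'<b'$ outside $X$,
\[
 F(Xaa')+F(Xbb')\ge\max\{F(Xab)+F(Xa'b'),\ F(Xab')+F(Xba')\}.
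\]
\end{lemma}

\begin{proof}
For a TP matrix $Z$, let $Z[I|J]$ be its minor with rows $I$ and columns $J$. By
Sylvester's identity, the matrix $(Z[Xi|Xj]/Z[X])_{i,j\in Y}$ has minors
$Z[X\cup I|X\cup J]/Z[X]$, so it is TP. Taking limits gives (i). By (i), assertion
(ii) reduces to the inequalities $Z[13]Z[24]\ge Z[12]Z[34]$ and
$Z[13]Z[24]\ge Z[14]Z[23]$, which hold for all TP $4\times4$
matrices~\cite{FGJ,Sk}.
\end{proof}

We shall construct a limit of TP matrices whose logarithmic minors are not a sum
of members of $\cT_n$. The obstruction is the following lemma.

\begin{lemma}\label{lm:rigid}
Let $\Sigma$ be a finite set, and let $H$ be the space of real functions on
$\Sigma$ with zero sum. Let $U$ be a nonempty finite union of linear subspaces of
$H$, let $g\in H-U$, and let $C\ge0$. If $L$ is large enough, there is no finite
family of functions
\[
 T_j(\sigma)=\tau_j+\sum\nolimits_{\ell=1}^L g_{j\ell}(\sigma_\ell),\qquad
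 \sigma\in\Sigma^L,\quad \tau_j\in\R,\quad g_{j\ell}\in U,
\]
whose sum is $T(\sigma)=\sum_\ell g(\sigma_\ell)$ and which satisfies
$\sum_j|T_j|\le|T|+C$ on $\Sigma^L$.
\end{lemma}

\begin{proof}
Choose a basis $\kappa_1,\ldots,\kappa_s$ of the orthogonal complement of $g$ in
$H$, with all values at most $1/|\Sigma|$ in modulus. The seminorm
$\sum_i|\langle\kappa_i,y\rangle|$ on $H$ vanishes only on $\R g$, so it is a norm
on each subspace in $U$. Hence, for some constant $C'$,
\begin{equation}\label{eq:norm}
 \|y\|\le C'\sum\nolimits_i|\langle\kappa_i,y\rangle|\qquad\text{for all }y\in U.
\end{equation}

Suppose that the family exists. Then $\sum_j g_{j\ell}=g$ for each $\ell$, because
all these functions have zero sum. View $\Sigma^L$ as the vertex set of the
product $\Pi$ of $L$ copies of the simplex of probability distributions on
$\Sigma$. Extend $T_j$ and $T$ to affine functions on $\Pi$.

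Each vertex of the polytope $\Pi_0=\Pi\cap\{T=0\}$ lies on an edge of $\Pi$. The
two ends of this edge differ in only one $\sigma_\ell$, so $|T|\le\max g-\min g$
at both of them. By convexity, it follows that
\[
 \sum\nolimits_j|T_j|\le C'':=C+\max g-\min g\qquad\text{on all of }\Pi_0 .
\]
Fix $i$ and signs $\eta_1,\ldots,\eta_L$. The point whose $\ell$th component is
the uniform distribution plus $\eta_\ell\kappa_i$ belongs to $\Pi_0$. Therefore
\[
 \sum\nolimits_j\Bigl|\tau_j+\sum\nolimits_\ell
 \eta_\ell\langle\kappa_i,g_{j\ell}\rangle\Bigr|\le C''.
\]
For independent uniform signs and any real $\tau,x_1,\ldots,x_L$, symmetry and
Khintchine's inequality give
\[
 \mathbb E\Bigl|\tau+\sum\eta_\ell x_\ell\Bigr|\ge
 \mathbb E\Bigl|\sum\eta_\ell x_\ell\Bigr|\ge
 \Bigl(\tfrac13\sum x_\ell^2\Bigr)^{1/2}\ge\frac1{\sqrt{3L}}\sum|x_\ell| .
\]
Thus $\sum_{j,\ell}|\langle\kappa_i,g_{j\ell}\rangle|\le C''\sqrt{3L}$ for each
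$i$. Together with~\eqref{eq:norm}, this yields
\[
 L\,\|g\|\le\sum\nolimits_{j,\ell}\|g_{j\ell}\|\le s\,C'C''\sqrt{3L}.
\]
The constants do not depend on $L$, and $g\ne0$. So $L$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:ratio}]
\emph{Step 1: a matrix with nonnegative maximal minors.}
Let $V$ be a TP $6\times10$ matrix, to be chosen in Step~2. Let $\Sigma$ be the
set of the 252 five-element subsets of $[10]$. For $S\in\Sigma$, let $\alpha(S)$
and $\beta(S)$ be the minors of $V$ with columns $S$ that omit the first and the
last row, respectively.

Take $L\ge1$ and $\lambda>0$, and put $k=5L+2$ and $n=10L+4$. We define a
$k\times n$ matrix $W$. Its columns $2,\ldots,n$ are formed by the blocks
\[
 (1),\quad \begin{pmatrix}\lambda\\1\end{pmatrix},\quad
 \underbrace{V,\ \ldots,\ V}_{L},\quad (1).
\]
They are placed from left to right, so that the last row of each block is the
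first row of the next, with zeros elsewhere. Thus columns $2$, $3$ and $n$ are
$e_1$, $\lambda e_1+e_2$ and $e_k$. This part of $W$ is totally nonnegative, since
it arises from a block diagonal totally nonnegative matrix by merging adjacent
rows through addition. Column~1 is $e_1+(-1)^{k-1}e_k$.

Write $\Delta(I)$ for the maximal minor of $W$ with columns $I$. For a
$(k-1)$-set $J$ not containing 1,
\[
 \Delta(\{1\}\cup J)=\det(e_1,W_J)+\det(W_J,e_k).
\]
Each term is zero or a maximal minor in the columns $2,\ldots,n$. So all
$\Delta(I)$ are nonnegative.

For $\sigma\in\Sigma^L$, let $X=X(\sigma)$ consist of the columns $\sigma_\ell$ in
the $\ell$th copy of $V$, for $\ell=1,\ldots,L$. Put
$\alpha=\prod_\ell\alpha(\sigma_\ell)$ and $\beta=\prod_\ell\beta(\sigma_\ell)$.
The submatrices of $W_X$ with rows $3,\ldots,k$ and with rows $2,\ldots,k-1$ are
block triangular, with determinants $\alpha$ and $\beta$. Hence
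\begin{equation}\label{eq:minors}
\begin{gathered}
 \Delta(X12)=\Delta(X1n)=\Delta(X2n)=\beta,\\
 \Delta(X23)=\alpha,\qquad \Delta(X3n)=\lambda\beta,\qquad
 \Delta(X13)=\alpha+\lambda\beta .
\end{gathered}
\end{equation}
Let $\cF$ be the family of $k$-sets $I$ with $\Delta(I)>0$, and define
$\Phi(I)=2\log\Delta(I)$ on $\cF$. For a function $F$ defined at least on $\cF$,
put
\begin{align*}
 T_F(\sigma)&=F(X1n)+F(X23)-F(X12)-F(X3n),\\
 D_F(\sigma)&=2F(X13)+2F(X2n)-F(X1n)-F(X23)-F(X12)-F(X3n).
\end{align*}
Lemma~\ref{lm:T}(ii), applied to $1<2<3<n$, gives
\begin{equation}\label{eq:TD}
 |T_F|\le D_F\qquad\text{for }F\in\cT_n .
\end{equation}
On the other hand, \eqref{eq:minors} gives
\begin{equation}\label{eq:real}
 T_\Phi=2\log\frac{\alpha}{\lambda\beta},\qquad
 D_\Phi=2\log\frac{(\alpha+\lambda\beta)^2}{\lambda\alpha\beta}
 \le|T_\Phi|+2\log4 .
\end{equation}

\emph{Step 2: the choice of $V$, $L$ and $\lambda$.}
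Let $H$ be as in Lemma~\ref{lm:rigid}, so $\dim H=251$. When $L=1$ we have $n=14$,
and $T_F$ is a function on $\Sigma$. Subtracting its mean defines a rational
linear map $F\mapsto\Lambda F\in H$, independent of $V$ and $\lambda$. The set
$\Lambda(\cT_{14})$ lies in a finite union $U$ of rational subspaces of $H$, each
of dimension at most $14^2=196$. Each of them is orthogonal to some nonzero
integer vector $\kappa\in H$.

Let $g\in H$ be the function $S\mapsto2\log(\alpha(S)/\beta(S))$ minus its mean.
Then
\[
 \langle\kappa,g\rangle=2\log\prod\nolimits_S(\alpha(S)/\beta(S))^{\kappa(S)}.
\]
The minors $\alpha(S),\beta(S)$ are pairwise non-proportional irreducible
polynomials in the entries of $V$. So this product is a nonconstant rational
function. The TP $6\times10$ matrices form a nonempty open set. We can therefore
choose $V$ so that $\langle\kappa,g\rangle\ne0$ for all of our finitely many
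vectors $\kappa$. Then $g\notin U$.

Choose $L$ as in Lemma~\ref{lm:rigid} for these $U,g$ and $C=2\log4$. Finally,
choose $\lambda$ so that $T_\Phi(\sigma)=\sum_\ell g(\sigma_\ell)$.

\emph{Step 3: $\Phi$ is not a finite sum of members of $\cT_n$ restricted to
$\cF$.} Suppose that $\Phi=\sum_jF_j$ on $\cF$, with $F_j\in\cT_n$. Fix one of the
pairs $P=\{1,2\},\{1,n\},\{2,3\},\{3,n\}$. Consider an exchange of two columns
$a<b$ in one copy of $V$, and an exchange of two columns $a'<b'$ in a later copy.
Together they give four sets of the form $X(\sigma)\cup P$, with a common part
$X'$. By Lemma~\ref{lm:T}(ii), the expression
\[
 F(X'aa')+F(X'bb')-F(X'ab')-F(X'ba')
\]
is nonnegative for each $F=F_j$. By~\eqref{eq:minors}, it vanishes for $F=\Phi$.
So it vanishes for each $F_j$.

Any two members of $\Sigma$ are connected by single exchanges. It follows that
$F_j(X(\sigma)\cup P)$ is a sum of functions of the individual $\sigma_\ell$.
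Consequently,
\[
 T_{F_j}(\sigma)=\tau_j+\sum\nolimits_\ell g_{j\ell}(\sigma_\ell)
 \qquad\text{with }g_{j\ell}\in H .
\]
Fix all components of $\sigma$ except the $\ell$th. Apply Lemma~\ref{lm:T}(i) to
the fixed columns and to the 14-element set $Y$ formed by $1,2,3,n$ and the
columns of the $\ell$th copy of $V$. This shows that
$g_{j\ell}\in\Lambda(\cT_{14})\subseteq U$. Moreover, $\sum_jT_{F_j}=T_\Phi$, and
by~\eqref{eq:TD} and~\eqref{eq:real},
\[
 \sum\nolimits_j|T_{F_j}|\le\sum\nolimits_jD_{F_j}=D_\Phi\le|T_\Phi|+2\log4 .
\]
This contradicts Lemma~\ref{lm:rigid}.

\emph{Step 4: the ratio.}
The sums considered in Step~3 form a rational polyhedral cone in $\R^{\cF}$, and
$\Phi$ lies outside it. So there are integers $c_I$, $I\in\cF$, such that
\[
 \sum c_IF(I)\le0\quad\text{for all }F\in\cT_n,\qquad\qquad\sum c_I\Phi(I)>0 .
\]
By~\eqref{eq:trop}, the ratio $\prod Z[I]^{c_I}$ is bounded on TP matrices.

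We use two known density results. First, the vector of maximal minors of a
full-rank $k\times n$ matrix, if nonnegative, is a limit of such vectors for TP
$k\times n$ matrices. (This is the agreement of Lusztig's and Postnikov's
nonnegative Grassmannians; see~\cite[Corollary~1.2]{TW}.) Second, every totally
nonnegative matrix is a limit of TP matrices~\cite{Wh}.

Let $W_t$ be TP matrices whose maximal minors tend to those of $W$. By the
Cauchy--Binet formula, $W_t^\top W_t$ is totally nonnegative, and its principal
minor on a $k$-set $I$ tends to $\Delta(I)^2$. Hence there are TP $n\times n$
matrices $Z_t$ with $Z_t[I]\to e^{\Phi(I)}$ for all $I\in\cF$. Along them, the
ratio tends to $\exp\sum c_I\Phi(I)>1$.

The same ratio works for all larger $n$: border $Z_t$ with zeros and use density
once more.
\end{proof}

\noindent\textbf{Remark 4.}
Two questions are left open. First, the proof of Theorem~\ref{tm:ratio} gives no
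explicit ratio, and we do not know the least size or degree at which (C1) fails.
Second, for $d\ge3$ and non-cancellative $\fS_0$, Theorem~\ref{tm:main}(b) shows
that a criterion for $\fS$-stability must use more of $\fS$ than its prime
subsemiring. We do not give such a criterion.

\end{document}
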